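\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\toba}{\mathfrak B}
\newcommand{\ku}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\sn}{\mathbb S_n}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Nichols algebras over $\sn$: an elementary proof]
{On Nichols algebras associated to some conjugacy classes in $\sn$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05}

\begin{abstract}
Andruskiewitsch and Zhang proved that the Nichols algebras over the
conjugacy class of $\pi\in\sn$ are infinite-dimensional when $\pi$ has
odd order, and also when the cycles of even length in $\pi$ are exactly
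two transpositions. We prove this using only the Leibniz rule for skew
derivations, by exhibiting a non-nilpotent element of degree at most
three.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give a short, self-contained proof of the
main theorem of \cite{AZ}. That theorem belongs to the classification
of finite-dimensional complex pointed Hopf algebras by the Lifting
Method \cite{AS}. The method requires deciding whether the Nichols
algebra $\toba(\C,\rho)$ has finite dimension, where $\C$ is a
conjugacy class of a finite group $G$ and $\rho$ is an irreducible
representation of the centralizer $G^s$ of some $s\in\C$. To the best
of our knowledge, the existing approaches to the classes treated here
are the following.

\begin{itemize}
\item Following an idea of Gra\~na \cite{G}, the proof in \cite{AZ}
finds braided subspaces of affine Cartan type. For two transpositions
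this is done by reducing to $\mathbb S_4$ and going through the
representations of the dihedral group of order $8$. The conclusion
comes from Heckenberger's theorem on braidings of Cartan type
\cite[Th.~4]{H2}, which rests on PBW bases and the Weyl groupoid.

\item The class of type $(2,2)$ in $\mathbb A_4$ is treated in
\cite{AF}. A shorter argument, with three commuting conjugate elements
of an arbitrary group, is in \cite[\S2]{FGV}. It concludes by
Heckenberger's classification of arithmetic root systems.

\item Much stronger results on $\sn$ are proved in \cite{AFGV} and
\cite{AAHLRV}. They build on the preceding work and on the theory of
root systems of Nichols algebras.
\end{itemize}

The proof below needs no PBW basis, reflection, root system or
classification, and no description of the centralizer or of its
representations. Here is the statement, with $\Oc_\pi$ denoting the
conjugacy class of $\pi$.

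\begin{maintheorem}[{\cite[Th.~1]{AZ}}]\label{main}
Let $\pi\in\sn$. Suppose that

(i) $\pi$ has odd order, or that

(ii) the cycles of even length in $\pi$ are exactly two transpositions.

\noindent Then $\dim\toba(\Oc_\pi,\rho)=\infty$ for every irreducible
representation $\rho$ of $\sn^\pi$.
\end{maintheorem}

The two parts are Theorems \ref{odd} and \ref{twotwo}. Both follow from
Lemma \ref{key}, which produces an iterated commutator $y$ and a product
$D$ of skew derivations such that $D(y^m)$ is a non-zero multiple of
$y^{m-1}$ for every $m\ge1$.

The braided subspaces that we use are those of \cite{AZ}, and we obtain
the one of rank three as in \cite{AF, FGV}. Lemma \ref{key} is an
instance of a known principle: in characteristic zero, a root vector
with self-braiding $1$ is not nilpotent. This principle is part of
Kharchenko's PBW theorem \cite{Kh}; see also \cite{R}. Skew derivations
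go back to Nichols \cite{N}, and they are applied to powers of root
vectors in \cite{H1}, \cite[\S4.1]{AAH} and \cite[\S6.1]{WZZ}. What we
add is that a single direct computation of this kind covers all of
Theorem \ref{main}. None of the results just mentioned is used in the
proof.

\section{Preliminaries and conventions}

We work over $\ku$, and $G$ is a finite group with identity $e$. Only
the basic definitions are needed; they can be found in \cite{AS}.

\subsection{Yetter-Drinfeld modules over a finite group}

A Yetter-Drinfeld module over $G$ is a $G$-module $M$ with a grading
$M=\bigoplus_{t\in G}M_t$ such that $g\cdot M_t=M_{gtg^{-1}}$. Let $\C$
be the conjugacy class of $s\in G$ and let $\rho$ be an irreducible
representation of $G^s$. Then $M=M(\C,\rho)$ is the $G$-module induced
from $\rho$, graded so that $M_s$ is the space of $\rho$ and
$M_{gsg^{-1}}=g\cdot M_s$. By Schur's Lemma, $\rho(s)$ is a scalar $q$.
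Conjugating, we see that
\begin{equation}\label{scalar}
\text{every $t\in\C$ acts on $M_t\ne0$ by the same scalar $q$.}
\end{equation}

\subsection{On Nichols algebras and their skew derivations}\label{deriv}

The Nichols algebra $\toba(M)=\bigoplus_{d\ge0}\toba^d$ is a graded
bialgebra in the category of Yetter-Drinfeld modules, with
$\toba^0=\ku$ and $\toba^1=M$. This is all that we use about it. In
particular, $G$ acts by algebra automorphisms, and the comultiplication
$\Delta$ is multiplicative for the product
\[
(u\otimes v)(u'\otimes v')=u\,(t\cdot u')\otimes vv',
\qquad v \text{ of degree } t\in G.
\]
We write $\toba(\C,\rho)$ for $\toba(M(\C,\rho))$.

The component of $\Delta(u)$ in $\toba(M)\otimes\toba^0$ is
$u\otimes1$. Hence its component $\Delta'(u)$ in $\toba(M)\otimes M$
satisfies
\[
\Delta'(uv)=(u\otimes1)\Delta'(v)+\Delta'(u)(v\otimes1).
\]
Let $t_1,\dots,t_r\in G$ be distinct and let $0\ne x_i\in M_{t_i}$.
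Choose $f_i\in M^*$ with $f_i(x_i)=1$ and $f_i(M_t)=0$ for $t\ne t_i$,
and put $\partial_i=(\id\otimes f_i)\Delta'$. Then $\partial_i(1)=0$,
and the last formula gives
\begin{equation}\label{leibniz}
\partial_i(x_j)=\delta_{ij},\qquad
\partial_i(uv)=u\,\partial_i(v)+\partial_i(u)\,(t_i\cdot v).
\end{equation}

\section{On Nichols algebras over $\sn$}

\subsection{A non-nilpotent commutator}

The following lemma holds for any Yetter-Drinfeld module $M$ over $G$.
It will be applied with $r=1$, $2$ and $3$.

\begin{lema}\label{key}
Let $t_1,\dots,t_r\in G$ be distinct, $r\ge1$, and let
$0\ne x_i\in M_{t_i}$ satisfy $t_i\cdot x_j=q_{ij}x_j$ for some scalars
$q_{ij}$, $1\le i,j\le r$. Suppose that
\[
\text{\rm(a)}\quad q_{1k}q_{k1}\ne1\ \text{ for } 2\le k\le r,
\qquad\qquad
\text{\rm(b)}\quad \prod_{i,j=1}^r q_{ij}=1.
\]
Then $\dim\toba(M)=\infty$.
\end{lema}

\begin{proof}
Put $\lambda_k=q_{k1}\cdots q_{k,k-1}\ne0$ and define
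\[
y_1=x_1,\qquad y_k=x_ky_{k-1}-\lambda_k\,y_{k-1}x_k,\quad 2\le k\le r.
\]
Every monomial in $y_k$ contains each of $x_1,\dots,x_k$ exactly once,
so $t_k\cdot y_{k-1}=\lambda_ky_{k-1}$. We show that $y=y_r$ is not
nilpotent.

\smallskip
\emph{Step 1: $\partial_i(y)=0$ for $2\le i\le r$.} We have
$\partial_i(y_1)=0$. If $\partial_i(y_{k-1})=0$, then \eqref{leibniz}
gives
\[
\partial_i(y_k)=\delta_{ik}\,(t_k\cdot y_{k-1}-\lambda_ky_{k-1})=0.
\]

\smallskip
\emph{Step 2: $\kappa:=\partial_2\cdots\partial_r\partial_1(y)$ is a
non-zero scalar.} Let $w_k=\partial_1(y_k)$. By \eqref{leibniz},
\[
w_1=1,\qquad w_k=x_kw_{k-1}-\lambda_kq_{1k}\,w_{k-1}x_k .
\]
Thus $w_{k-1}$ is a combination of products of $x_2,\dots,x_{k-1}$, each
taken once. It follows that $\partial_k(w_{k-1})=0$ and
$t_k\cdot w_{k-1}=\lambda_kq_{k1}^{-1}w_{k-1}$. Therefore
\[
\partial_k(w_k)=t_k\cdot w_{k-1}-\lambda_kq_{1k}\,w_{k-1}
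=\lambda_k\,(q_{k1}^{-1}-q_{1k})\,w_{k-1}.
\]
Taking $k=r,\dots,2$ in turn, we get
$\kappa=\prod_{k=2}^r\lambda_k(q_{k1}^{-1}-q_{1k})$, which is non-zero
by (a).

\smallskip
\emph{Step 3: the powers of $y$.} We have $t_i\cdot y=p_iy$ with
$p_i=q_{i1}\cdots q_{ir}$, and $p_1\cdots p_r=1$ by (b). For $m\ge1$,
\eqref{leibniz} gives
\[
\partial_1(y^m)=\sum_{b=0}^{m-1}p_1^{\,b}\;y^{m-1-b}\,\partial_1(y)\,y^b .
\]
For $i\ge2$, Step 1 shows that
$\partial_i(y^auy^b)=p_i^{\,b}\,y^a\,\partial_i(u)\,y^b$ for all
$u\in\toba(M)$ and $a,b\ge0$. Hence
\[
\partial_2\cdots\partial_r\partial_1(y^m)
=\sum_{b=0}^{m-1}(p_1\cdots p_r)^b\,\kappa\,y^{m-1}
=m\kappa\,y^{m-1}.
\]
By induction, $y^m\ne0$ for all $m$. Since $y^m\in\toba^{rm}$, these
powers are linearly independent.
\end{proof}

\subsection{Nichols algebras of permutations of odd order}

From now on $\pi\in\sn$, $\rho$ is an irreducible representation of
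$\sn^\pi$, $M=M(\Oc_\pi,\rho)$, and $q$ is the scalar in \eqref{scalar}.

\begin{lema}\label{minus}
If $q\ne-1$, then $\dim\toba(\Oc_\pi,\rho)=\infty$.
\end{lema}

\begin{proof}
If $q=1$, use Lemma \ref{key} with $r=1$ and $t_1=\pi$. Otherwise
$q^2\ne1$, so $t_1=\pi$ and $t_2=\pi^{-1}$ are distinct. They have the
same cycle type, so both lie in $\Oc_\pi$. By \eqref{scalar}, any
non-zero $x_1\in M_{t_1}$ and $x_2\in M_{t_2}$ satisfy
$t_i\cdot x_j=q_{ij}x_j$ with
\[
(q_{ij})=\begin{pmatrix}q&q^{-1}\\ q^{-1}&q\end{pmatrix}.
\]
Here $q_{12}q_{21}=q^{-2}\ne1$ and the product of all entries is $1$, so
Lemma \ref{key} applies.
\end{proof}

An element of odd order cannot act by $-1$. This proves part (i) of
Theorem \ref{main}.

\begin{theorem}\label{odd}
For $\pi$ of odd order, $\dim\toba(\Oc_\pi,\rho)=\infty$. \qed
\end{theorem}

\subsection{Nichols algebras of permutations with two transpositions}

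\begin{theorem}\label{twotwo}
If the cycles of even length in $\pi$ are exactly two transpositions,
then $\dim\toba(\Oc_\pi,\rho)=\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{minus} we may assume that $q=-1$. After renaming the
points, $\pi=(12)(34)\tau$, where $\tau$ has odd order and fixes
$1,2,3,4$. Now $\tau$ is a power of $\tau^2=\pi^2$, so it acts trivially
on $M_\pi$. The elements
\[
t_1=\pi,\qquad t_2=(14)(23)\tau,\qquad t_3=(13)(24)\tau
\]
commute and satisfy $t_2t_3=\pi\tau$. With $\sigma=(123)$ and indices
modulo $3$, they also satisfy $\sigma t_i\sigma^{-1}=t_{i+1}$.

Choose a common eigenvector $x_1\in M_\pi$ of $t_2$ and $t_3$, with
eigenvalues $\alpha$ and $\beta$ respectively. Since $t_2t_3=\pi\tau$
acts on $M_\pi$ by $-1$, we have $\alpha\beta=-1$. Put
$x_2=\sigma\cdot x_1\in M_{t_2}$ and $x_3=\sigma\cdot x_2\in M_{t_3}$.
Applying $\sigma$ to a relation $t_i\cdot x_j=q_{ij}x_j$ gives
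$t_{i+1}\cdot x_{j+1}=q_{ij}x_{j+1}$. Hence $t_i\cdot x_j=q_{ij}x_j$ for
all $i,j$, with
\[
(q_{ij})=\begin{pmatrix}-1&\beta&\alpha\\ \alpha&-1&\beta\\
\beta&\alpha&-1\end{pmatrix}.
\]
Here $q_{12}q_{21}=q_{13}q_{31}=\alpha\beta=-1$, and the product of all
entries is $(-\alpha\beta)^3=1$. So Lemma \ref{key} applies, and the
proof of Theorem \ref{main} is complete.
\end{proof}

\begin{obs}
The argument uses only the properties of $\toba(M)$ listed in
\S\ref{deriv}. These are shared by the diagram of any pointed Hopf
algebra $H$ with $G(H)=\sn$, see \cite{AS}. So it also shows directly
that $\dim H=\infty$ whenever the infinitesimal braiding of $H$ contains
$M(\Oc_\pi,\rho)$ with $\pi$ as in Theorem \ref{main}.
\end{obs}

\end{document}
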